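\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LV}{\mathrm{LV}}

\begin{document}

\title{Quantum violations of the Bell inequalities with $n$ inputs and $n$ outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest quantum violation of a bipartite Bell inequality with $n$ inputs and $n$ outputs per party is $\Omega(n^{4/7}/\log^2 n)$ and $O(n^{5/6})$. The lower bound improves the bound $\Omega(\sqrt{n}/\log n)$ of Junge and Palazuelos, and the upper bound answers a question of Buhrman, Regev, Scarpa and de Wolf in the negative. The lower bound comes from a representation, up to signs, of the $(q \times q)$-grid in an extra-special $2$-group.
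\end{abstract}

\medskip \noindent {\small \textbf{Keywords:} Bell inequality, nonlocal game, extra-special 2-group\\ \textbf{MSC2020:} 81P40, 05B25, 46B28}

\section{Introduction} \label{sec1}

Let $N,K \geq 2$ be integers. We consider real arrays $P=(P(a,b|x,y))$, where the {\em inputs} $x,y$ run over sets of size $N$ and the {\em outputs} $a,b$ run over sets of size $K$. The indices $x,a$ belong to one party, Alice, and the indices $y,b$ to another, Bob. A pair of maps $x \mapsto a(x)$, $y \mapsto b(y)$ is called a {\em deterministic strategy}. Its array has the entry $1$ if $(a,b)=(a(x),b(y))$ and $0$ otherwise. The convex combinations of these arrays are called {\em local}.

An array $P$ is called {\em quantum} if
\[ P(a,b|x,y)=\langle \psi,(E_x^a \otimes F_y^b)\psi \rangle, \]
where, for some positive integer $D$,

(Q1) $\psi$ is a unit vector of $\mathbb{C}^D \otimes \mathbb{C}^D$;

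(Q2) $E_x^a$ and $F_y^b$ are positive semidefinite $(D \times D)$-matrices such that $\sum_a E_x^a=\sum_b F_y^b=I$ for all $x$ and $y$.

\noindent The {\em maximally entangled state} is the vector $\psi_D := D^{-1/2}\sum_w \delta_w \otimes \delta_w$, where $(\delta_w)$ is the standard basis of $\mathbb{C}^D$. Allowing mixed states, or tensor products of infinite-dimensional spaces, does not change the closure of the set of quantum arrays.

A {\em Bell functional} is a real array $M$ of the same shape as $P$. We write $\langle M,P \rangle$ for the sum of the entrywise products and $\omega(M)$ for the maximum of $|\langle M,P \rangle|$ over all local $P$. The {\em largest violation} $\LV(N,K)$ is the least number $v$ such that $|\langle M,P \rangle| \leq v \cdot \omega(M)$ for every Bell functional $M$ and every quantum array $P$. The ratio of the entangled and the classical value of a two-player game, and the ratio of its two biases, are special cases of $|\langle M,P \rangle|/\omega(M)$, see \cite[Section 2.2]{BRSW}. A general account is given in \cite{PV}.

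The bounds $\LV(N,K)=O(N)$ and $\LV(N,K)=O(K)$ can be found in \cite[Section 6]{JP}. Improving on \cite{JPPVW}, Junge and Palazuelos \cite{JP} showed that $\LV(n,n)=\Omega(\sqrt{n}/\log n)$, and Regev \cite{Re} gave an elementary analysis of their construction. Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} obtained the violation $\Omega(K/\log^2 K)$ from the game of Khot and Vishnoi \cite{KV}. That game has exponentially many inputs, a number which was reduced to about $K^8$ in \cite{JOP}. It was asked in \cite[Section 1.3]{BRSW} whether a linear or near-linear violation is possible when the numbers of inputs and of outputs are both linear. For non-signalling arrays the answer is positive \cite{APV}. For quantum arrays, the best bounds on $\LV(n,n)$ in the literature, to our knowledge, are still $\Omega(\sqrt{n}/\log n)$ and $O(n)$. Our main result shows that neither gives the correct exponent.

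\begin{theorem} \label{theo1.1}
There exist absolute constants $c,C>0$ such that the following hold for all integers $N,K \geq 2$.

$(1)$ If $\sqrt{N} \leq K \leq N^2$, then $\LV(N,K) \geq c \, N^{3/7}K^{1/7}/\log^2 N$. Such a violation is obtained with a maximally entangled state $\psi_D$, where $D \leq K$.

$(2)$ $\LV(N,K) \leq C \, N^{1/3}K^{1/2}$.
\end{theorem}

\noindent In particular,
\[ c \, \frac{n^{4/7}}{\log^2 n} \leq \LV(n,n) \leq C \, n^{5/6}, \]
so the question of \cite{BRSW} has a negative answer, whatever the dimension of the state. The theorem also shows that $K^2$ inputs suffice for a violation $\Omega(K/\log^2 K)$, and that a violation $K^{1-o(1)}$ requires at least $K^{3/2-o(1)}$ inputs. We do not determine the exact exponent of $\LV(n,n)$.

\bigskip \noindent Our construction resembles the method by which De Bruyn, Sahoo and Sastry \cite{DSS} represent a near hexagon in an extra-special $2$-group. They map a generalized quadrangle into such a group so that two classes of lines differ by a central sign, and they cancel this sign against a commutator in the second factor of a central product. In Section \ref{sec2}, we treat the rows and the columns of a large grid in a similar way. The signs define a game $G_q$, and the cancellation of commutators in a central product gives a perfect quantum strategy for it. In Section \ref{sec3}, we show that a deterministic strategy wins $G_q$ only on a sparse graph of input pairs. In Section \ref{sec4}, we combine $G_q$ with random bases and use this sparsity to prove part (1). Part (2) is proved by a separate argument in Section \ref{sec5}.

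\bigskip \noindent \textbf{Remark.} The game $G_q$ is modelled on the Mermin--Peres square \cite{Me,Pe}, and its quantum strategy is of the kind used for constraint systems in \cite{CM}. Its winning condition extends that of the game $\mathrm{CHSH}_q$ of \cite{BM,BS}. The proof of Lemma \ref{lem3.1} follows the polynomial method for the joints problem \cite{GK,KSS,Qu}. Random measurements were the source of the violations in \cite{JP,Re}, and the bases in Section \ref{sec4} are those of the Khot--Vishnoi game as played in \cite{BRSW}. Lemmas \ref{lem5.1} and \ref{lem5.2} are standard, cf.\ \cite[Section 6]{JP} and \cite{SV}, and are proved here for completeness.

\section{A representation of the grid and the game $G_q$} \label{sec2}

Let $q=2^\ell$ with $\ell \geq 1$, and let $\F$ be the field with $q$ elements. For $t \in \F$, put $\chi(t):=(-1)^{\mathrm{Tr}(t)}$, where $\mathrm{Tr}: \F \to \F_2$ is the trace. Then $\chi$ is an additive character, $\chi(t^2)=\chi(t)$, and $t=0$ is the only element such that $\chi(st)=1$ for all $s \in \F$.

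We index the standard basis of $\mathbb{C}^{q^2}$ by $\F^2$. For $u,v \in \F^2$, define the real orthogonal matrix $W(u,v)$ by $W(u,v)\delta_w := \chi(v \cdot w)\delta_{w+u}$. Then
\begin{equation} \label{eq1}
W(u,v)W(u',v')=\chi(v \cdot u') \, W(u+u',v+v').
\end{equation}
The matrices $\pm W(u,v)$ form the extra-special $2$-group $R=2_+^{1+4\ell}$, whose center is $\{ \pm I \}$.

Consider the grid with point set $\F \times \F$, whose lines are the {\em rows} $\{ x \} \times \F$ and the {\em columns} $\F \times \{ y \}$. To the row $x$ and the column $y$ we attach the following maps from $\F^2$ to $R$:
\begin{align*}
A_x(s,t) &:= \chi(x^2st) \, W\big((s,t),(x^2t,x^2s)\big), \\
B_y(s,t) &:= W\big((s,y^2s),(y^2t,t)\big).
\end{align*}

\begin{lemma} \label{lem2.1}
For all $x,y \in \F$, the following hold.
\begin{enumerate}
\item[$(i)$] $A_x$ and $B_y$ are homomorphisms from $(\F^2,+)$ to $R$.
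\item[$(ii)$] $A_x(s,y^2s)=\chi(xys) \, B_y(s,x^2s)$ for every $s \in \F$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ In the product $A_x(s,t)A_x(s',t')$, the sign given by (\ref{eq1}) is $\chi(x^2(ts'+st'))$. Multiplied by $\chi(x^2st)\chi(x^2s't')$, it becomes $\chi(x^2(s+s')(t+t'))$, as required. In the product $B_y(s,t)B_y(s',t')$, the sign is $\chi(y^2ts'+y^2ts')=1$.

$(ii)$ We have $B_y(s,x^2s)=W((s,y^2s),(x^2y^2s,x^2s))$. The matrix $A_x(s,y^2s)$ is obtained from it by multiplying with $\chi(x^2y^2s^2)=\chi(xys)$.
\end{proof}

So the point $(x,y)$ receives one subgroup of $R$ from its row and one from its column, and the two agree up to the signs $\chi(xys)$. We turn these signs into a game. In the game $G_q$, Alice receives $x \in \F$ and answers $a=(a_0,a_1) \in \F^2$, while Bob receives $y \in \F$ and answers $b=(b_0,b_1) \in \F^2$. They win if
\begin{equation} \label{eq2}
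a_0+a_1y^2+b_0+b_1x^2=xy.
\end{equation}
In that case we call $(x,a)$ and $(y,b)$ {\em compatible}.

\begin{proposition} \label{prop2.2}
There exists a quantum array $P_0$, with inputs in $\F$, outputs in $\F^2$ and state $\psi_{q^2}$, such that $P_0(a,b|x,y)=0$ unless $(x,a)$ and $(y,b)$ are compatible.
\end{proposition}
\begin{proof}
By Lemma \ref{lem2.1}$(i)$, $A_x$ and $B_y$ are unitary representations of $(\F^2,+)$. Let $E_x^a$ be the orthogonal projection onto the subspace on which $A_x(s,t)$ acts as $\chi(a_0s+a_1t)$ for all $s,t$. Define $F_y^b$ from $B_y$ in the same way. These projections satisfy (Q2).

The matrices $g \otimes h$, where $g,h \in R$, form the central product $R \circ R$. In the subgroup $\{ g \otimes g : g \in R \}$ the commutators of the two factors cancel, and $\psi := \psi_{q^2}$ is a common fixed vector, since every $g \in R$ is real orthogonal. By Lemma \ref{lem2.1}$(ii)$,
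\[ \big(A_x(s,y^2s) \otimes B_y(s,x^2s)\big)\psi=\chi(xys)\psi \]
for every $s \in \F$. Apply $E_x^a \otimes F_y^b$ to both sides. If $(E_x^a \otimes F_y^b)\psi \neq 0$, we find that $\chi(s(a_0+a_1y^2+b_0+b_1x^2))=\chi(xys)$ for every $s$, which is (\ref{eq2}).
\end{proof}

\section{The deterministic strategies for $G_q$} \label{sec3}

In this section, we bound the number of input pairs on which a deterministic strategy can win. The reason for the bound is that, in characteristic $2$, differentiation removes the terms $a_1y^2$ and $b_1x^2$ from (\ref{eq2}) but not the term $xy$.

\begin{lemma} \label{lem3.1}
Let $J_1,J_2 \subseteq \F$, and choose answers $a(x)$ for $x \in J_1$ and $b(y)$ for $y \in J_2$. Then $(x,a(x))$ and $(y,b(y))$ are compatible for at most $5\sqrt{q} \, (|J_1|+|J_2|)$ pairs $(x,y) \in J_1 \times J_2$.
\end{lemma}
\begin{proof}
The compatible pairs are the edges of a bipartite graph on the disjoint union of $J_1$ and $J_2$. It suffices to prove that such a graph, if it has any vertices, has a vertex of degree less than $5\sqrt{q}$; we can then delete the vertices one at a time. Suppose that all degrees are at least $5\sqrt{q}$.

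With the vertices we associate the parametrized curves
\begin{align*}
\gamma_x(T) &:= (x,\ T,\ a_0(x)+xT+a_1(x)T^2) && (x \in J_1), \\
\eta_y(T) &:= (T,\ y,\ b_0(y)+b_1(y)T^2) && (y \in J_2).
\end{align*}
By (\ref{eq2}), $x$ and $y$ are adjacent if and only if $\gamma_x(y)=\eta_y(x)$. We say that $\Phi \in \F[X,Y,Z]$ {\em vanishes} on a curve if its composition with the curve is the zero polynomial in $T$. Give $X,Y,Z$ the weights $1,1,2$, and let the weight of a nonzero polynomial be the largest weight of its monomials. The composition of $\Phi$ with one of the curves has degree at most the weight of $\Phi$.

Put $w := \lfloor \sqrt{24q} \rfloor < 5\sqrt{q}$. The number of monomials of weight at most $w$ is
\[ \sum_{0 \leq k \leq w/2} \binom{w-2k+2}{2} \geq \frac{1}{2}\binom{w+3}{3}=\frac{(w+1)(w+2)(w+3)}{12}>2q(w+1). \]
There are at most $2q$ curves, and vanishing on one of them imposes at most $w+1$ linear conditions on a polynomial of weight at most $w$. Hence some nonzero polynomial of weight at most $w$ vanishes on all the curves. Let $\Phi$ be such a polynomial of least weight.

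Consider the derivations $D_1 := \partial_X$ and $D_2 := \partial_Y+X\partial_Z$. Both lower the weight. Since the characteristic is $2$, the chain rule gives
\[ (\Phi \circ \eta_y)'=(D_1\Phi) \circ \eta_y, \qquad (\Phi \circ \gamma_x)'=(D_2\Phi) \circ \gamma_x. \]
So $D_1\Phi$ vanishes on every $\eta_y$. For $x \in J_1$, the polynomial $(D_1\Phi) \circ \gamma_x$ has degree less than $5\sqrt{q}$ and has every neighbour of $x$ as a root. Therefore $D_1\Phi$ vanishes on every $\gamma_x$ as well, and $D_1\Phi=0$ by the choice of $\Phi$. Interchanging the two families of curves gives $D_2\Phi=0$.

It follows that $\partial_Z\Phi=(D_1D_2-D_2D_1)\Phi=0$, and then that $\partial_Y\Phi=0$. Thus $\Phi \in \F[X^2,Y^2,Z^2]$. Every element of $\F$ is a square, so $\Phi=\Psi^2$ for some $\Psi \in \F[X,Y,Z]$, and $\Psi$ vanishes on all the curves. As $\Phi$ is not constant, $\Psi$ has smaller weight than $\Phi$, a contradiction.
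\end{proof}

In particular, a deterministic strategy wins $G_q$ on at most a fraction $10/\sqrt{q}$ of the input pairs. We need a version of this in which every input is repeated. Let $m \geq 1$, and let $\mathcal{X}$ and $\mathcal{Y}$ be two disjoint copies of $\F \times \{ 1,\ldots,m \}$.

\begin{proposition} \label{prop3.2}
Choose answers $a(i) \in \F^2$ for $i \in \mathcal{X}$ and $b(j) \in \F^2$ for $j \in \mathcal{Y}$. Let $\Gamma$ be the bipartite graph in which $i=(x,\mu)$ and $j=(y,\nu)$ are adjacent if $(x,a(i))$ and $(y,b(j))$ are compatible. Then the edges of $\Gamma$ can be directed so that every vertex has at most $10m\sqrt{q}$ out-neighbours.
\end{proposition}
\begin{proof}
Let $U_1 \subseteq \mathcal{X}$ and $U_2 \subseteq \mathcal{Y}$, and let $n_0$ be the number of edges between them. Select, uniformly and independently, one vertex $(x,\mu(x)) \in \mathcal{X}$ for every $x$ and one vertex $(y,\nu(y)) \in \mathcal{Y}$ for every $y$. Apply Lemma \ref{lem3.1} to the selected vertices which lie in $U_1 \cup U_2$. A vertex is selected with probability $1/m$, and both ends of an edge with probability $1/m^2$. Taking expectations, we get $n_0/m^2 \leq 5\sqrt{q} \, (|U_1|+|U_2|)/m$.

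So every nonempty induced subgraph of $\Gamma$ has a vertex of degree at most $10m\sqrt{q}$. Take such a vertex of $\Gamma$, direct its edges away from it, delete it and repeat.
\end{proof}

\section{A lower bound for $\LV(N,K)$} \label{sec4}

Let $d=2^k$ with $k \geq 1$, and index the coordinates of $\mathbb{R}^d$ by $\F_2^k$. Matrices carry the Hilbert--Schmidt inner product and norm, and logarithms are natural. For $v \in \mathbb{R}^d$, put $\xi(v) := vv^{\top}-I/d$. If $v$ and $v'$ are unit vectors, then
\begin{equation} \label{eq3}
\langle \xi(v),\xi(v') \rangle=\langle v,v' \rangle^2-1/d.
\end{equation}
A {\em random sign vector} is a vector which is uniformly distributed on $\{ \pm d^{-1/2} \}^d$. We use Bonami's inequality \cite[Theorem 9.21]{OD}: if $Y$ is a real polynomial of degree at most $2$ in independent uniform signs, then $\| Y \|_p \leq (p-1)\| Y \|_2$ for all $p \geq 2$.

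\begin{lemma} \label{lem4.1}
Let $v_1,\ldots,v_n$ be independent random sign vectors, and let $T_1,\ldots,T_n$ be fixed real $(d \times d)$-matrices of norm at most $\rho$, where $\rho>0$. Then for every $t>0$,
\[ \Pr\Big[ \sum_{i=1}^n |\langle \xi(v_i),T_i \rangle| > \frac{9\rho(n+t)}{d} \Big] \leq \exp(-t). \]
\end{lemma}
\begin{proof}
We may take $\rho=1$. Write $v_i=d^{-1/2}(\varepsilon_w)_w$. The matrix $\xi(v_i)$ has zero diagonal, so
\[ Y_i := d \, \langle \xi(v_i),T_i \rangle=\sum_{w \neq w'} (T_i)_{ww'} \, \varepsilon_w\varepsilon_{w'}, \]
and $\| Y_i \|_2 \leq \sqrt{2}$. Hence $\E|Y_i|^p \leq (\sqrt{2}\,p)^p \leq (3\sqrt{2})^p \, p!$ for all integers $p \geq 1$. Summing the exponential series gives $\E\exp(|Y_i|/9) \leq 2$. By independence and Markov's inequality, the probability in the statement is at most $2^n\exp(-n-t)$.
\end{proof}

Let $m \geq 1$ be an integer with $m\sqrt{q} \leq 64d^2$. Until the end of Proposition \ref{prop4.4}, we put
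\[ N := qm, \qquad K := q^2d, \qquad \Delta := 10m\sqrt{q}, \qquad L := \log(2NK). \]
The inputs of Alice and Bob are the sets $\mathcal{X}$ and $\mathcal{Y}$ of Section \ref{sec3}, and the outputs are the elements of $\F^2 \times \F_2^k$.

For every $u \in \mathcal{X} \cup \mathcal{Y}$, choose a random sign vector $v_u$, all choices being independent. For $\kappa \in \F_2^k$, let $v_u^\kappa$ be the vector with coordinates $(-1)^{\kappa \cdot w}v_u(w)$, and put $\xi_u^\kappa := \xi(v_u^\kappa)$. For fixed $u$, the vectors $v_u^\kappa$ form an orthonormal basis of $\mathbb{R}^d$, and each of them is a random sign vector. For $i=(x,\mu) \in \mathcal{X}$ and $j=(y,\nu) \in \mathcal{Y}$, define
\[ M\big((a,\kappa),(b,\kappa') \,|\, i,j\big) := \begin{cases} \langle \xi_i^\kappa,\xi_j^{\kappa'} \rangle & \text{if $(x,a)$ and $(y,b)$ are compatible,} \\ 0 & \text{otherwise,} \end{cases} \]
and
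\[ P\big((a,\kappa),(b,\kappa') \,|\, i,j\big) := P_0(a,b|x,y) \cdot \frac{1}{d}\langle v_i^\kappa,v_j^{\kappa'} \rangle^2. \]
The array $P$ is quantum. It is obtained from the state $\psi_{q^2} \otimes \psi_d=\psi_K$ and the projections $E_x^a \otimes v_i^\kappa(v_i^\kappa)^{\top}$ and $F_y^b \otimes v_j^{\kappa'}(v_j^{\kappa'})^{\top}$, where $E_x^a$ and $F_y^b$ are as in Proposition \ref{prop2.2}.

\begin{lemma} \label{lem4.2}
With probability at least $1/(2d)$, we have $\langle M,P \rangle \geq N^2/(2d)$.
\end{lemma}
\begin{proof}
Fix $i$ and $j$, and put $t_{\kappa\kappa'} := \langle v_i^\kappa,v_j^{\kappa'} \rangle^2$. These $d^2$ numbers lie in $[0,1]$ and have sum $d$. By Proposition \ref{prop2.2} and (\ref{eq3}), the contribution of $(i,j)$ to $\langle M,P \rangle$ is
\[ \lambda_{ij}=\sum_{\kappa,\kappa'} \frac{t_{\kappa\kappa'}}{d}\Big(t_{\kappa\kappa'}-\frac{1}{d}\Big)=\frac{1}{d}\sum_{\kappa,\kappa'} \Big(t_{\kappa\kappa'}-\frac{1}{d}\Big)^2. \]
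The first expression shows that $\lambda_{ij} \leq 1$. Each $t_{\kappa\kappa'}$ is the square of the mean of $d$ independent uniform signs, so it has expectation $1/d$ and variance $2(d-1)/d^3$. Hence $\E\lambda_{ij}=2(d-1)/d^2 \geq 1/d$. The random variable $\langle M,P \rangle$ is thus at most $N^2$ and has expectation at least $N^2/d$, which implies the lemma.
\end{proof}

\begin{lemma} \label{lem4.3}
There exists an absolute constant $C_1$ such that $\omega(M) \leq C_1NL^2$ with probability greater than $1-1/(2d)$.
\end{lemma}
\begin{proof}
Put $\rho := 18(\Delta+\Delta L+3d^2)/d$. As $\Delta \leq 640d^2$, we have $\rho=O(dL)$. We first show that the following holds with probability at least $1-\exp(-d^2)$:
\begin{enumerate}
\item[$(*)$] For every set $U \subseteq \mathcal{X} \cup \mathcal{Y}$ of size at most $\Delta$ and every choice of elements $\kappa(u) \in \F_2^k$, $u \in U$, the matrix $\sum_{u \in U} \xi_u^{\kappa(u)}$ has norm at most $\rho$.
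\end{enumerate}
There are at most $(2Nd+1)^\Delta \leq \exp(\Delta L)$ choices for $U$ and the $\kappa(u)$. The unit sphere of the space of $(d \times d)$-matrices has a $\frac{1}{2}$-net of size at most $5^{d^2} \leq \exp(2d^2)$, and the norm of a matrix is at most twice its largest inner product with an element of this net. For one choice of $U$ and the $\kappa(u)$, and one element $T$ of the net, Lemma \ref{lem4.1} with $t=\Delta L+3d^2$ shows that $\sum_{u \in U} \langle \xi_u^{\kappa(u)},T \rangle$ exceeds $\rho/2$ with probability at most $\exp(-t)$. The union bound proves the claim.

Now fix a deterministic strategy $i \mapsto (a(i),\kappa(i))$, $j \mapsto (b(j),\kappa(j))$, and write $\xi_u := \xi_u^{\kappa(u)}$. The answers $a(i)$ and $b(j)$ determine a graph $\Gamma$, which we direct as in Proposition \ref{prop3.2}. This directed graph does not depend on the random vectors. Let $T_u$ be the sum of the matrices $\xi_{u'}$ over the out-neighbours $u'$ of $u$. The value of $M$ on the strategy is
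\begin{equation} \label{eq4}
\sum_{\{ i,j \} \text{ edge of } \Gamma} \langle \xi_i,\xi_j \rangle=\sum_{i \in \mathcal{X}} \langle \xi_i,T_i \rangle+\sum_{j \in \mathcal{Y}} \langle \xi_j,T_j \rangle.
\end{equation}
Put $T_u' := T_u$ if $\| T_u \| \leq \rho$, and $T_u' := 0$ otherwise. The matrices $T_i'$, $i \in \mathcal{X}$, depend only on the vectors $v_j$, $j \in \mathcal{Y}$. Conditioning on these vectors and applying Lemma \ref{lem4.1} with $t=3NL$, we find that
\begin{equation} \label{eq5}
\sum_{i \in \mathcal{X}} |\langle \xi_i,T_i' \rangle| \leq \frac{36\rho NL}{d},
\end{equation}
except with probability at most $\exp(-3NL)$. The same holds for the sum over $\mathcal{Y}$.

There are $K^{2N} \leq \exp(2NL)$ deterministic strategies. So (\ref{eq5}) and its counterpart hold for all of them, except with probability at most $2\exp(-NL) \leq 1/(8K^2)$. If $(*)$ holds too, then $T_u'=T_u$ for every strategy and every $u$, and (\ref{eq4}) gives $\omega(M) \leq 72\rho NL/d=O(NL^2)$. Finally, $\exp(-d^2)+1/(8K^2)<1/(2d)$.
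\end{proof}

The events of Lemmas \ref{lem4.2} and \ref{lem4.3} have probabilities with sum greater than $1$. This proves the following.

\begin{proposition} \label{prop4.4}
Let $q,d \geq 2$ be powers of $2$, let $1 \leq m \leq 64d^2/\sqrt{q}$ be an integer, and put $N=qm$ and $K=q^2d$. Then there exist a Bell functional $M$ and a quantum array $P$, with $N$ inputs, $K$ outputs and state $\psi_K$, such that $\langle M,P \rangle>0$ and
\[ \langle M,P \rangle \geq \frac{N}{2C_1 \, d \, \log^2(2NK)} \; \omega(M). \]
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{theo1.1}(1).]
Let $\sqrt{N} \leq K \leq N^2$. A violation equal to $1$ is obtained with $D=1$, so we may assume that $N$ is large. Put $Q := (K^2/N)^{1/7}$ and $\delta := (N^4/K)^{1/7}$. Then
\[ Q\delta^2=N, \qquad Q^4\delta=K, \qquad 1 \leq Q \leq N^{3/7}, \qquad \delta \geq N^{2/7}. \]
Choose powers $q,d$ of $2$ with $Q^2<q \leq 2Q^2$ and $\delta/8<d \leq \delta/4$, and put $m := \lfloor N/q \rfloor$. Since $N$ is large, $d \geq 2$ and $N/2 \leq qm \leq N$. Also, $q^2d \leq K$ and $m\sqrt{q} \leq N/Q=\delta^2 \leq 64d^2$. Proposition \ref{prop4.4} gives a violation of order at least
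\[ \frac{N}{\delta\log^2 N}=\frac{N^{3/7}K^{1/7}}{\log^2 N} \]
with $qm$ inputs and $q^2d$ outputs. To reach $N$ inputs and $K$ outputs, give the new inputs zero coefficients, and give each new output the coefficients of a fixed old output and the zero operator. This changes neither $\omega(M)$ nor $\langle M,P \rangle$.
\end{proof}

\section{An upper bound for $\LV(N,K)$} \label{sec5}

In this section, $P$ is an arbitrary quantum array with $N$ inputs and $K$ outputs. For a real array $\alpha=(\alpha_x(a))$, put $\| \alpha \| := \max_x \sum_a |\alpha_x(a)|$, and use the same norm for arrays $\beta=(\beta_y(b))$. The array $\alpha \otimes \beta$ has the entries $\alpha_x(a)\beta_y(b)$. For any array $P'$ of the shape of $P$, let $\| P' \|_\pi$ be the infimum of $\sum_n \| \alpha^n \| \, \| \beta^n \|$ over all finite decompositions $P'=\sum_n \alpha^n \otimes \beta^n$. This is a norm.

By (Q2), the marginals $p_x(a) := \sum_b P(a,b|x,y)$ and $p_y'(b) := \sum_a P(a,b|x,y)$ do not depend on $y$ and $x$, respectively.

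\begin{lemma} \label{lem5.1}
For every Bell functional $M$, $|\langle M,P \rangle| \leq (1+4\| P \|_\pi) \, \omega(M)$.
\end{lemma}
\begin{proof}
Put $\alpha_x^\circ(a) := \alpha_x(a)-p_x(a)\sum_{a'} \alpha_x(a')$, and define $\beta^\circ$ in the same way from $p'$. Suppose $\| \alpha \| \leq 1$. Each row $\alpha_x^\circ$ has sum $0$ and $\ell_1$-norm at most $2$, so its positive and negative parts have the same mass $t_x \leq 1$. Adding $(1-t_x)p_x$ to both parts, we write $\alpha^\circ$ as a difference of two arrays whose rows are probability vectors. The same applies to $\beta^\circ$, and the product of two such arrays is local. By homogeneity,
\[ |\langle M,\alpha^\circ \otimes \beta^\circ \rangle| \leq 4\| \alpha \| \, \| \beta \| \, \omega(M) \]
for all $\alpha$ and $\beta$. The linear map $\alpha \otimes \beta \mapsto \alpha^\circ \otimes \beta^\circ$ sends $P$ to $P-p \otimes p'$. Since $p \otimes p'$ is local, the lemma follows.
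\end{proof}

\begin{lemma} \label{lem5.2}
There exist vectors $e_x^a$, $f_y^b$ and a unit vector $\sigma$ in a finite-dimensional real Hilbert space $H$ such that:
\begin{enumerate}
\item[$(i)$] $P(a,b|x,y)=\langle e_x^a,f_y^b \rangle$;
\item[$(ii)$] $\sum_a e_x^a=\sum_b f_y^b=\sigma$ for all $x$ and $y$;
\item[$(iii)$] the inner product of any two of the vectors $e_x^a$, $f_y^b$ is nonnegative.
\end{enumerate}
\end{lemma}
\begin{proof}
After a change of basis on each side, $\psi=\sum_w s_w \, \delta_w \otimes \delta_w$ with $s_w \geq 0$. Let $H$ be the space of Hermitian $(D \times D)$-matrices with the trace inner product, and let $\sigma$ be the diagonal matrix with the entries $s_w$. Put $e_x^a := \sigma^{1/2}E_x^a\sigma^{1/2}$ and $f_y^b := \sigma^{1/2}(F_y^b)^{\top}\sigma^{1/2}$. Then $(i)$ holds because $\langle \psi,(E \otimes F)\psi \rangle=\mathrm{tr}(E\sigma F^{\top}\sigma)$. Property $(ii)$ follows from (Q2), and $(iii)$ holds because all these matrices are positive semidefinite.
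\end{proof}

We record some consequences. By $(i)$ and $(ii)$, $p_x(a)=\langle e_x^a,\sigma \rangle$. Together with $(iii)$, this gives
\begin{equation} \label{eq6}
\sum_a |\langle e_x^a,e_{x'}^{a'} \rangle|=p_{x'}(a'), \qquad \| e_x^a \|^2 \leq p_x(a).
\end{equation}
The numbers $\langle f_y^b,f_y^{b'} \rangle$, for fixed $y$, are nonnegative and have sum $1$. Hence
\begin{equation} \label{eq7}
\sum_b \| f_y^b \| \leq \sqrt{K}, \qquad \Big\| \sum_b s_bf_y^b \Big\| \leq 1 \quad \text{for all } s \in \{ \pm 1 \}^K.
\end{equation}

Put $r_x(a) := \frac{1}{2}(p_x(a)+1/K)$. Each $r_x$ is a probability vector. Define a positive semidefinite operator $S$ on $H$ by
\[ Sv := \sum_{x,a} \frac{\langle e_x^a,v \rangle}{r_x(a)} \, e_x^a. \]
Let $\tau := N^{2/3}$, and let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of $S$ with eigenvalue at most $\tau$. Let $S'$ be the operator which is zero on these eigenspaces and equal to $S^{-1}$ on the others. Then $I=\Pi+SS'$, and for every $v \in H$,
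\begin{equation} \label{eq8}
\langle \Pi v,S\Pi v \rangle \leq \tau\| v \|^2, \qquad \| S'v \| \leq \| v \|/\tau.
\end{equation}
Put $g_y^b := \Pi f_y^b$ and $h_y^b := S'f_y^b$. We get $P=P_1+P_2$, where
\[ P_1(a,b|x,y) := \langle e_x^a,Sh_y^b \rangle, \qquad P_2(a,b|x,y) := \langle e_x^a,g_y^b \rangle. \]
We decompose $P_1$ by conditioning on a single input and output of Alice, and $P_2$ by choosing a random output for each of her inputs.

\begin{lemma} \label{lem5.3}
$\| P_1 \|_\pi \leq 2N\sqrt{K}/\tau$.
\end{lemma}
\begin{proof}
By the definition of $S$, we have $P_1=\sum_{x',a'} \alpha^{x'a'} \otimes \beta^{x'a'}$, where
\[ \alpha_x^{x'a'}(a) := \frac{\langle e_x^a,e_{x'}^{a'} \rangle}{r_{x'}(a')}, \qquad \beta_y^{x'a'}(b) := \langle e_{x'}^{a'},h_y^b \rangle. \]
By (\ref{eq6}), $\| \alpha^{x'a'} \|=p_{x'}(a')/r_{x'}(a') \leq 2$. By (\ref{eq6}), (\ref{eq7}) and (\ref{eq8}),
\[ \| \beta^{x'a'} \|=\max_y \max_{s \in \{ \pm 1 \}^K} \Big\langle e_{x'}^{a'},S'\sum_b s_bf_y^b \Big\rangle \leq \frac{\sqrt{p_{x'}(a')}}{\tau}. \]
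It remains to note that $\sum_{a'} \sqrt{p_{x'}(a')} \leq \sqrt{K}$ for each of the $N$ inputs $x'$.
\end{proof}

For $P_2$, we need Talagrand's concentration inequality in the form proved by Klein and Rio \cite[Theorem 1.1(c)]{KR}. Let $z_1,\ldots,z_N$ be independent random vectors in $\mathbb{R}^K$ with mean zero and $\| z_x \|_1 \leq B$. Put
\[ Z := \Big\| \sum_x z_x \Big\|_1=\max_{s \in \{ \pm 1 \}^K} \sum_x \langle s,z_x \rangle, \qquad V := \max_{s \in \{ \pm 1 \}^K} \sum_x \E\langle s,z_x \rangle^2. \]
Then for every $t>0$,
\begin{equation} \label{eq9}
\Pr[Z \geq \E Z+t] \leq \exp\Big( -\frac{t^2}{2V+4B \, \E Z+3Bt} \Big).
\end{equation}

\begin{lemma} \label{lem5.4}
There exists an absolute constant $C_2$ such that $\| P_2 \|_\pi \leq C_2\sqrt{\tau K}$ whenever $K \geq \tau$.
\end{lemma}
\begin{proof}
For every $x$, choose an output $a_x$ with distribution $r_x$ and a uniform sign $\varepsilon_x$, all independently. Put $\alpha_x(a) := \varepsilon_x$ if $a=a_x$ and $\alpha_x(a) := 0$ otherwise, and put
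\[ \beta_y(b) := \sum_x \varepsilon_x \frac{\langle e_x^{a_x},g_y^b \rangle}{r_x(a_x)}. \]
Then $\| \alpha \|=1$ and $\E[\alpha_x(a)\beta_y(b)]=\langle e_x^a,g_y^b \rangle$. So $P_2=\E[\alpha \otimes \beta]$ and $\| P_2 \|_\pi \leq \E\| \beta \|$.

Fix $y$, and let $z_x \in \mathbb{R}^K$ be the term with index $x$ in the definition of $\beta_y$. We estimate the quantities in (\ref{eq9}) for $Z=Z_y := \sum_b |\beta_y(b)|$. By (\ref{eq8}), $\E\beta_y(b)^2=\langle g_y^b,Sg_y^b \rangle \leq \tau\| f_y^b \|^2$, so (\ref{eq7}) gives $\E Z_y \leq \sqrt{\tau K}$. For $s \in \{ \pm 1 \}^K$, put $g := \sum_b s_bg_y^b=\Pi\sum_b s_bf_y^b$. Then $\| g \| \leq 1$ and
\[ \sum_x \E\langle s,z_x \rangle^2=\langle g,Sg \rangle \leq \tau, \qquad |\langle s,z_x \rangle| \leq \frac{\| e_x^{a_x} \|}{r_x(a_x)} \leq \sqrt{\frac{2}{r_x(a_x)}} \leq 2\sqrt{K}. \]
Thus $V \leq \tau$, and we may take $B=2\sqrt{K}$.

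Let $u \geq 1$ and $t=u\sqrt{\tau K}$. Since $1 \leq \tau \leq K$, the denominator in (\ref{eq9}) is at most $(10+6u)K\sqrt{\tau} \leq 16uK\sqrt{\tau}$. Taking the union over the $N$ inputs $y$, we get
\[ \Pr\big[ \| \beta \| \geq (1+u)\sqrt{\tau K} \, \big] \leq N\exp(-uN^{1/3}/16). \]
Integration over $u$ gives $\E\| \beta \| \leq (2+16N^{2/3}\exp(-N^{1/3}/16))\sqrt{\tau K}$, and the first factor is bounded independently of $N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo1.1}(2).]
If $K<N^{2/3}$, then $K \leq N^{1/3}K^{1/2}$, and the assertion follows from the bound $\LV(N,K)=O(K)$ of \cite[Theorem 6.8]{JP}. Suppose $K \geq N^{2/3}=\tau$. By Lemmas \ref{lem5.3} and \ref{lem5.4}, every quantum array $P$ satisfies
\[ \| P \|_\pi \leq \frac{2N\sqrt{K}}{\tau}+C_2\sqrt{\tau K}=(2+C_2) \, N^{1/3}K^{1/2}. \]
The theorem now follows from Lemma \ref{lem5.1}.
\end{proof}

\end{document}
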